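\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Lip}{\mathscr{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\Hp}[1]{\textup{\textbf{(#1)}}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the deviation bound for\\ local multi-resolution projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
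Monnier (2012) estimates a regression function on a random design by least squares on Daubechies scaling functions, one dyadic cell at a time. His upper bounds in regression and classification rest on an exponential inequality for the error at a point. We give a short proof of this inequality, with its explicit constants, for bounded or Gaussian noise and for a known or unknown support. The estimator is a weighted sum of the responses, and the spectral threshold in its definition bounds the Euclidean norm of the weights. This leaves one weighted sum of noise variables, one binomial count, and the probability that the threshold is missed. We invoke neither Bernstein's inequality nor a matrix concentration theorem, and we prove the required local linear independence of the scaling functions. The argument also gives a sharper bound.
\end{abstract}

\noindent\textsc{AMS subject classifications:} Primary 62G08; Secondary 62H30, 42C40.

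\smallskip
\noindent\textsc{Key-Words:} Random design; Local least squares; Multi-resolution analysis; Deviation inequality.

\section{Introduction}

\subsection{Setting}

Let $(X_i,Y_i)$, $1\le i\le n$, be independent copies of a pair $(X,Y)\in\R^d\times\R$. Suppose that $X$ has a density $\mu$, and put $\A=\{\mu>0\}$. The task is to estimate $\eta(x)=\E[Y\mid X=x]$, which is observed through the noise $\xi=Y-\eta(X)$. When $Y$ is a binary label, comparing an estimate of $\eta$ with $1/2$ gives a plug-in classifier. Under a margin assumption, exponential bounds on the error at each point give fast rates for this classifier \cite[Lemma~3.1]{AT}.

\subsection{Motivations}

Monnier \cite{M} introduced an estimator $\eta_j^@$ that needs only one regression per dyadic cell of side $2^{-j}$. His main result, \cite[Theorem~7.1]{M}, bounds its probability of deviation at a point. The proof controls the normal equations one coordinate at a time. It uses five auxiliary propositions, four applications of Bernstein's inequality and a compactness argument, and it refers to another text for the local linear independence of the scaling functions. Our aim is a direct proof that includes this last point.

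\subsection{The hypotheses}

We work under the hypotheses of \cite{M}. Fix an integer $r\ge1$.
\begin{description}
\item[\Hp{D1}] $0<\mu_{\min}\le\mu\le\mu_{\max}<\infty$ on $\A$.
\item[\Hp{S1}] $\A=[0,1]^d$.
\item[\Hp{H}] $\eta$ extends to an element of the generalized Lipschitz ball $\Lip^s(\R^d,M)$, with $0<s<r$ (see the Appendix). In particular $|\eta|\le M$.
\item[\Hp{N1}] $|\xi|\le K$. In this case we write $\sigma:=K$.
\item[\Hp{N2}] $\xi$ is independent of $X$ and has law $\mathcal N(0,\sigma^2)$.
\end{description}
We always assume \Hp{D1}, \Hp{H}, and one of \Hp{N1}, \Hp{N2}. The support is specified in each statement.

\section{Our results}

Everything follows from an inequality for a single cell, Theorem~\ref{th:cell}.
\begin{enumerate}
\item[1)] It implies Monnier's bound with the same constants and the same range of deviations (Theorem~\ref{th:main}). The two noise models are treated together.
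\item[2)] It allows the cell to be placed anywhere, so it also gives his bound for an unknown support (Theorem~\ref{th:moving}).
\item[3)] Its exponents are of order $\pi_n^{-1}$ in the spectral threshold, where those of \cite{M} are of order $\pi_n^{-2}$. This halves the power of the logarithm in the risk bound at a fixed level (Corollary~\ref{co:risk}).
\end{enumerate}
We quote only Hoeffding's inequality, the Gaussian tail bound, and the textbook facts on scaling functions stated in the Appendix. No result of \cite{M} is used.

Sections~\ref{sec:review} and~\ref{sec:primer} describe earlier work and the idea of the proof. Sections~\ref{sec:not} and~\ref{sec:est} define the estimator. The statements are in Sections~\ref{sec:res} and~\ref{sec:relax}, and all proofs are in Section~\ref{sec:proofs}.

\section{Literature review}\label{sec:review}

\subsection{Local regression on a random design}

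The model for Monnier's theorem is the inequality of Audibert and Tsybakov \cite[Theorem~3.2]{AT} for local polynomials, which uses the same spectral threshold. We know of no proof of Monnier's theorem other than his own.

Conditioning on the design is a classical device in local regression; see Stone \cite{St}. The closest form to ours is that of Ga\"iffas \cite[Proposition~1]{G}, who bounds the error of a local polynomial fit through a Gaussian variable, a count and a smallest eigenvalue. Bettinger, Portier and Saumard \cite{BPS} give such a bound for local averages. We use this idea together with the usual variance formula for least squares. Here the count is needed only for the bias.

\subsection{Gram matrices and scaling functions}

Cohen, Davenport and Leviatan \cite{CDL} and Chen and Christensen \cite{CC} control empirical Gram matrices by matrix concentration theorems \cite{AW,T}. We need only a lower tail for summands of rank one. Lemma~\ref{le:gram} is this known case of the matrix Chernoff bound. Its proof follows the trace method of Ahlswede and Winter \cite{AW}, with a scalar differential inequality in place of the Golden--Thompson inequality.

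The local linear independence in Lemma~\ref{le:indep} goes back to Meyer \cite{Me} and to Lemari\'e and Malgouyres \cite{LM}. The idea of descending from a fine scale also comes from these works. We carry it out by polynomial division.

\section{A primer on the proof}\label{sec:primer}

For $r=1$, the estimator is the average of the responses in a cell. For $r\ge2$, it is a weighted average whose weights may be negative. When the spectral threshold is met, the squared weights sum to at most $1/\tau$, for a deterministic $\tau$. The noise is then damped as much as in a plain average of $\tau$ observations. If the cell holds $N$ points, the absolute values of the weights sum to at most $\sqrt{N/\tau}$, which controls the bias. A large error therefore requires a large noise average, an overcrowded cell, or a missed threshold. These events give the three terms of our bound.

\section{Notations}\label{sec:not}

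We write $|\cdot|$ for the Euclidean norm and $\succeq$ for the order on symmetric matrices. Set $R=2r-1$ and $m=R^d$. Let $\varphi$ be the univariate Daubechies scaling function of order $r$, translated so that its support is $[0,R]$. The $m$ tensor products that meet the unit cube form the vector
\[
\Phi(w)=\Bigl(\prod_{l=1}^d\varphi(w_l+k_l)\Bigr)_{k\in\{0,\dots,R-1\}^d},\qquad w\in[0,1]^d .
\]
Its coordinates sum to $1$. For $U\subset[0,1]^d$, put $G(U)=\int_U\Phi\Phi^\top$, and define
\[
\Theta=\sup_w|\Phi(w)|^2,\qquad c_{\min}=\lmin\bigl(G([0,1]^d)\bigr),\qquad g_{\min}=\mu_{\min}c_{\min}.
\]
Lemma~\ref{le:indep} shows that $c_{\min}>0$. Also $c_{\min}\le1/m$, because $\tr G([0,1]^d)=1$.

A \emph{cell} of level $j\ge0$ is a cube $\Hs=z+2^{-j}[0,1]^d$ with $z\in\R^d$. We let $\phi_\Hs(x)=2^{jd/2}\Phi(2^j(x-z))$ on $\Hs$, and $\phi_\Hs=0$ elsewhere. By the Jackson estimate (see the Appendix), there is a constant $A\ge1$ such that on every cell
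\begin{equation}\label{eq:approx}
\eta=\alpha^\top\phi_\Hs+\rho\quad\text{for some }\alpha\in\R^m,\qquad |\rho|\le b:=AM2^{-js}.
\end{equation}

\section{Construction of the local estimator $\eta^@$}\label{sec:est}

Let $\pi_n>0$ be a tuning parameter; the default in \cite{M} is $\pi_n=\log n$. For a cell $\Hs$, put
\[
Q_\Hs=\frac1n\sum_{i=1}^n\phi_\Hs(X_i)\phi_\Hs(X_i)^\top,\qquad
\Omega=\{\lmin(Q_\Hs)\ge\pi_n^{-1}\}.
\]
On $\Omega$, the estimate at $x\in\Hs$ is the value of the least-squares fit,
\[
\eta_\Hs^@(x)=\sum_{i=1}^nw_iY_i,\qquad w_i=\frac1n\,\phi_\Hs(x)^\top Q_\Hs^{-1}\phi_\Hs(X_i).
\]
Outside $\Omega$ it is $0$. Under \Hp{S1}, we set $\eta_j^@(x)=\eta_\Hs^@(x)$, where $\Hs\subset[0,1]^d$ is a dyadic cell of level $j$ containing $x$. On a shared face, any adjacent cell may be chosen.

\section{The results}\label{sec:res}

Like \cite{M}, we take $n$ large. Precisely, we ask that
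\begin{description}
\item[\Hp{L1}] $\pi_n\ge2/g_{\min}$;
\item[\Hp{L2}] $M2^{-js}\le K$ under \Hp{N1}, and $M2^{-js}\le1/3$ under \Hp{N2};
\item[\Hp{L3}] $\pi_n\mu_{\max}m^2\ge2A^2\Theta$.
\end{description}
The levels used in \cite{M} satisfy $2^j\ge\lfloor n^{1/(2r+d)}\rfloor$. With $\pi_n=\log n$, the three conditions thus hold at all these levels once $n\ge n_0$, where $n_0$ depends only on the parameters of the class. Remark~\ref{re:large} compares them with the conditions of \cite{M}.

\begin{theorem}[Monnier]\label{th:main}
Assume \Hp{S1} and \Hp{L1}--\Hp{L3}. For every $x\in\A$ and every $\delta>2M2^{-js}\max(1,3\pi_nm\mu_{\max})$,
\begin{equation}\label{eq:main}
\begin{split}
\Pb\bigl(|\eta_j^@(x)-\eta(x)|\ge\delta\bigr)
&\le2m^2\exp\Bigl(-\frac{n2^{-jd}\pi_n^{-2}}{2\mu_{\max}m^4+\frac43m^2\pi_n^{-1}}\Bigr)\one_{\{\delta\le M\}}\\
&\quad+m\,\Lambda\Bigl(\frac{\delta2^{-jd/2}}{2\pi_nm}\Bigr).
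\end{split}
\end{equation}
Here, with $\bar u=2^{jd/2}u$, the function $\Lambda$ is given under \Hp{N1} by
\[
\Lambda(u)=2\exp\Bigl(-\frac{nu^2}{18K^2\mu_{\max}+4K\bar u}\Bigr),
\]
and under \Hp{N2} by
\[
\Lambda(u)=1\wedge\Bigl\{\frac{2\sigma(\mu_{\max}+\bar u)^{1/2}}{u\sqrt{2\pi n}}
\exp\Bigl(-\frac{nu^2\sigma^{-2}}{\mu_{\max}+\bar u}\Bigr)\Bigr\}
+2\exp\Bigl(-\frac{nu^2}{2\mu_{\max}+\frac43\bar u}\Bigr).
\]
\end{theorem}

The right-hand side depends only on the parameters of the class, so the bound is uniform over the laws of $(X,Y)$ that satisfy the hypotheses. We deduce it from the next statement, which holds for all $n$ and $j$. Write
\[
\tau=\frac{n2^{-jd}}{\Theta\pi_n},\qquad
\Psi(z)=\begin{cases}2e^{-z^2/2}&\text{under \Hp{N1}},\\[2pt] 1\wedge z^{-1}e^{-z^2/2}&\text{under \Hp{N2}}.\end{cases}
\]

\begin{theorem}\label{th:cell}
Let $\Hs$ be a cell of level $j$ with $\E Q_\Hs\succeq2\pi_n^{-1}I$. For every $x\in\Hs$ and every $\delta\ge8b\sqrt{\Theta\pi_n\mu_{\max}}$,
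\begin{equation}\label{eq:cell}
\Pb\bigl(|\eta_\Hs^@(x)-\eta(x)|\ge\delta\bigr)\le
me^{-\tau/4}\one_{\{\delta\le M\}}+\Psi\Bigl(\frac{\delta\sqrt\tau}{2\sigma}\Bigr)+\exp\Bigl(-\frac{\tau\delta^2}{32b^2}\Bigr).
\end{equation}
\end{theorem}

Integrating this bound improves the factor $\pi_n^p$ of \cite[Corollary~7.1]{M}.

\begin{corollary}\label{co:risk}
Assume \Hp{S1} and \Hp{L1}, and let $p\ge1$. There is a constant $C$, depending only on $p$ and the parameters of the class, such that for all $x\in\A$,
\[
\E|\eta_j^@(x)-\eta(x)|^p\le C\pi_n^{p/2}\max\bigl(2^{-js},2^{jd/2}n^{-1/2}\bigr)^p .
\]
\end{corollary}

\begin{remark}\label{re:large}
Condition \Hp{L1} is a standing assumption of \cite[Section~6]{M}, and \Hp{L2} is imposed in the proof of \cite[Proposition~12.5]{M}. The computations there take $A=1$ and $|\varphi|\le1$, hence $\Theta\le m$. With those values \Hp{L3} is automatic, since \Hp{L1} gives $\pi_n\mu_{\max}\ge2/c_{\min}\ge2m$. Those values are not always the true ones: for $r=2$, $\varphi$ reaches $(1+\sqrt3)/2$. This is why we keep track of $A$ and $\Theta$.

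If $\pi_n$ is held constant, \Hp{L3} cannot simply be dropped. Take $r=1$, $\mu=\one_{[0,1]^d}$, $\pi_n=2$, $\xi=0$, $K=1$, $\eta(x)=\frac M2\min(|x|^s,1)$ and $n=2^{j(d+2)}$. Choose $d$ so large that $\int_{[0,1]^d}|w|^s\,dw>26$. At $x=0$ and $\delta=13M2^{-js}$, the left-hand side of \eqref{eq:main} tends to $1$ as $j\to\infty$, by the law of large numbers, while the right-hand side tends to $0$.
\end{remark}

\section{Relaxation of assumption \Hp{S1}}\label{sec:relax}

For an unknown support, fix $\mathfrak m_0\in(0,1)$ and let $2^{j_s}=\lfloor n^{1/(2s+d)}\rfloor$. Monnier replaces \Hp{S1} by the following condition, in which cubes are closed and parallel to the axes.
\begin{description}
\item[\Hp{S2}] Each point of $\A$ lies in a cube contained in $\A$, of half-side at least $\mathfrak m_02^{-j_s}$.
\end{description}
The constant $c_{\min}$ now denotes the infimum of $\lmin(G(B\cap[0,1]^d))$ over the cubes $B$ of half-side at least $\mathfrak m_0$ that contain the centre of $[0,1]^d$. This is at least the constant of \cite[Lemma~12.1]{M}. We redefine $g_{\min}$ accordingly.

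The estimator uses a second, independent design sample $X_1',\dots,X_n'$. Let $\Hs(y)$ be the cell of level $j$ centred at $y$. If some $X_i'$ lies in $\Hs(x)$, select one, say $X'$, by a measurable rule that depends only on $x$ and the second sample. Then $x\in\Hs(X')$, and we put $\eta_j^{\maltese}(x)=\eta^@_{\Hs(X')}(x)$. Otherwise we put $\eta_j^{\maltese}(x)=0$.

\begin{theorem}\label{th:moving}
Under \Hp{S2}, we have $c_{\min}>0$. If moreover $j\ge j_s$ and \Hp{L1}--\Hp{L3} hold, then \eqref{eq:main} holds for $\eta_j^{\maltese}$, for the same $x$ and $\delta$.
\end{theorem}

This is \cite[Theorem~9.1]{M}, with the prefactor $2m^2$ in place of $3m^2$.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of the results of Section~\ref{sec:res}}

\subsubsection{Proof of Theorem~\ref{th:cell}}

On $\Omega$, the definition of $Q_\Hs$ gives
\[
\sum_iw_i\phi_\Hs(X_i)=\phi_\Hs(x),\qquad
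\sum_iw_i^2=\frac1n\,\phi_\Hs(x)^\top Q_\Hs^{-1}\phi_\Hs(x)\le\frac{\pi_n\Theta2^{jd}}n=\frac1\tau .
\]
The weights vanish except at the $N$ design points that lie in $\Hs$. Adding the coordinates of the first identity shows that $\sum_iw_i=1$. By \eqref{eq:approx} and Cauchy--Schwarz,
\begin{equation}\label{eq:key}
|\eta_\Hs^@(x)-\eta(x)|
=\Bigl|\sum_iw_i\xi_i+\sum_iw_i\bigl(\rho(X_i)-\rho(x)\bigr)\Bigr|
\le\Bigl|\sum_iw_i\xi_i\Bigr|+2b\sqrt{N/\tau}.
\end{equation}

\emph{The noise.} Given the design, the weights are fixed and the $\xi_i$ are independent and centred. Under \Hp{N1}, Hoeffding's inequality \cite{Ho} says that $|\sum_iw_i\xi_i|\ge z\sigma\tau^{-1/2}$ has probability at most $\Psi(z)$. Under \Hp{N2}, the Gaussian tail bound says the same. So $\Omega\cap\{|\sum_iw_i\xi_i|\ge\delta/2\}$ has probability at most the second term of \eqref{eq:cell}.

\emph{The count.} The last term of \eqref{eq:key} reaches $\delta/2$ only if $N\ge t:=\tau\delta^2/(16b^2)$. The variable $N$ is binomial, and the condition on $\delta$ gives $\E N\le\tau\Theta\pi_n\mu_{\max}\le t/4$. Hence
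\[
\Pb(N\ge t)\le e^{-t}\,\E e^N\le e^{-t+(e-1)\E N}\le e^{-t/2},
\]
which is the third term.

\emph{The threshold.} Outside $\Omega$, the error is $|\eta(x)|\le M$. The vectors $v_i=(\Theta2^{jd})^{-1/2}\phi_\Hs(X_i)$ have norm at most $1$, and $\sum_iv_iv_i^\top=\tau\pi_nQ_\Hs$ has mean $\succeq2\tau I$. Lemma~\ref{le:gram} below gives
\begin{equation}\label{eq:miss}
\Pb(\Omega^c)\le me^{-\tau/4},
\end{equation}
which accounts for the first term. \qed

\subsubsection{Proof of Theorem~\ref{th:main}}\label{sec:compare}

A dyadic cell contained in $[0,1]^d$ satisfies $\E Q_\Hs\succeq\mu_{\min}G([0,1]^d)\succeq2\pi_n^{-1}I$, by \Hp{L1}. It remains to compare constants. Put
\[
\beta=M2^{-js},\qquad u=\frac{\delta2^{-jd/2}}{2\pi_nm},\qquad y=\frac{nu^2}{\mu_{\max}}.
\]
Condition \Hp{L3} gives
\[
8b\sqrt{\Theta\pi_n\mu_{\max}}\le6\beta\pi_nm\mu_{\max}<\delta,\qquad
\frac\tau4\ge\frac{n2^{-jd}\pi_n^{-2}}{2\mu_{\max}m^2},\qquad
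\tau\delta^2\ge8A^2y .
\]
By the first inequality, Theorem~\ref{th:cell} applies. By the second, the first term of \eqref{eq:cell} is at most half the first term of \eqref{eq:main}. By the third, the other two terms add up to at most
\[
T=\Psi\bigl(\sqrt{2y}/\sigma\bigr)+e^{-y/(4\beta^2)}.
\]
As we are bounding a probability, it suffices to show that $1\wedge T\le\Lambda(u)$. Replacing $\bar u$ by $0$ can only decrease $\Lambda(u)$. Under \Hp{N1} we have $\beta\le K$, so $T\le3e^{-y/(4K^2)}$ and
\[
1\wedge T\le\sqrt T\le2e^{-y/(18K^2)}\le\Lambda(u).
\]
Under \Hp{N2} we have $\beta\le1/3$, so
\[
T\le1\wedge\Bigl\{\frac{2\sigma}{\sqrt{2\pi y}}\,e^{-y/\sigma^2}\Bigr\}+2e^{-y/2}\le\Lambda(u).\tag*{\qed}
\]

\begin{remark}
In \cite[Section~8]{M}, a variant of the estimator keeps the least-squares fit whenever $Q_\Hs$ is invertible, and clips it to $[-M,M]$. Clipping cannot increase the error on $\Omega$, and outside $\Omega$ the error is at most $2M$. The proofs above therefore apply to this variant, with $\one_{\{\delta\le2M\}}$ in place of $\one_{\{\delta\le M\}}$.
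\end{remark}

\subsubsection{Proof of Corollary~\ref{co:risk}}

Integrate \eqref{eq:cell} against $p\delta^{p-1}d\delta$, using the trivial bound $1$ below the admissible range of $\delta$. Since $\Psi(z)\le2e^{-z^2/2}$, $e^{-\tau/4}\le C\tau^{-p/2}$ and $b\le AM$, the result is at most $C(b^p\pi_n^{p/2}+\tau^{-p/2})$. \qed

\subsubsection{Two useful Lemmas}

\begin{lemma}\label{le:gram}
Let $v_1,\dots,v_n$ be i.i.d.\ vectors of $\R^m$ with $|v_i|\le1$, and let $S=\sum_iv_iv_i^\top$. If $\E S\succeq2\tau I$ with $\tau>0$, then $\Pb(\lmin(S)\le\tau)\le me^{-\tau/4}$.
\end{lemma}

\begin{proof}
For a symmetric matrix $B$ and $|v|\le1$, put $W_t=\exp(-B-tvv^\top)$ and $h(t)=v^\top W_tv$. Differentiating the exponential gives
\[
(\tr W_t)'=-h(t),\qquad h'(t)=-\int_0^1(v^\top W_t^\theta v)(v^\top W_t^{1-\theta}v)\,d\theta .
\]
H\"older's inequality in an eigenbasis of $W_t$ gives $v^\top W_t^\theta v\le h(t)^\theta$. So $h'\ge-h$, and $h(t)\ge e^{-t}h(0)$. Integrating over $[0,1]$, with $c=1-1/e$,
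\[
\tr e^{-B-vv^\top}\le\tr e^{-B}-c\,v^\top e^{-B}v .
\]
Take $B=\sum_{i<k}v_iv_i^\top$ and $v=v_k$, which are independent. Since $\E v_kv_k^\top\succeq(2\tau/n)I$, each new summand multiplies the expected trace by at most $1-2c\tau/n$. Thus $\E e^{-\lmin(S)}\le\E\tr e^{-S}\le me^{-2c\tau}$. Markov's inequality finishes the proof, as $2c-1>1/4$.
\end{proof}

\begin{lemma}\label{le:indep}
If $U\subset[0,1]^d$ is a product of intervals of positive length, then $G(U)$ is positive definite.
\end{lemma}

\begin{proof}
The matrix $G(U)$ is a Kronecker product of univariate Gram matrices, so we may take $d=1$. Suppose that $f=\sum_{-R<k\le0}a_{0,k}\varphi(\cdot-k)$ vanishes a.e.\ on $U$. We must show that its coefficients are zero.

Let $C$ be the mask of $\varphi$ (see the Appendix). By the refinement equation, $f=\sum_ka_{j,k}\varphi(2^j\cdot-k)$, where the Laurent polynomials $P_j(z)=\sum_ka_{j,k}z^k$ satisfy $P_{j+1}(z)=P_j(z^2)C(z)$. Say that $P_j$ has a \emph{gap at} $l$ if $a_{j,k}=0$ for $l-R<k\le l$. By orthonormality, $a_{j,k}=0$ whenever $2^{-j}[k,k+R]\subset U$. So, for large $j$, $P_j$ has a gap at some $l$ with $0\le l<2^j$. We show that a gap of $P_{j+1}$ at $l$ forces a gap of $P_j$ at $\lfloor l/2\rfloor$. It follows that $P_0$ has a gap at $0$, as required.

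Write $P_{j+1}=P_-+P_+$, where the exponents of $P_-$ are at most $l-R$ and those of $P_+$ exceed $l$. The product $P_{j+1}(z)C(-z)=P_j(z^2)C(z)C(-z)$ is even. Its part with exponents at most $l$ is $P_-(z)C(-z)$, which is therefore even too:
\[
P_-(z)C(-z)=P_-(-z)C(z).
\]
Since $C(z)$ and $C(-z)$ are coprime, $C$ divides $P_-$, and hence also $P_+$. Now $P_j(z^2)=P_-/C+P_+/C$. The exponents of the first quotient are at most $l-2R$, and those of the second exceed $l$. Thus $a_{j,k}=0$ for $l-2R<2k\le l$, which is a gap at $\lfloor l/2\rfloor$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:moving}}

There are $2^d$ cubes of side $\min(\mathfrak m_0,1/2)$ with a vertex at the centre of $[0,1]^d$. Each set $B\cap[0,1]^d$ in the definition of $c_{\min}$ contains one of them, so $c_{\min}>0$ by Lemma~\ref{le:indep}. For $y\in\A$ and $j\ge j_s$, rescaling \Hp{S2} and using \Hp{L1} gives
\[
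\E Q_{\Hs(y)}\succeq g_{\min}I\succeq2\pi_n^{-1}I .
\]

Condition on the second sample. If a point $X'$ is selected, it lies in $\A$ almost surely, and Theorem~\ref{th:cell} applies to $\Hs(X')$. If no point is selected, the error is at most $M$, and the Gram matrix of the second sample on $\Hs(x)$ is zero. By \eqref{eq:miss}, this has probability at most $me^{-\tau/4}$. Hence $\eta_j^{\maltese}$ satisfies \eqref{eq:cell} with the first term doubled, and the comparison of Section~\ref{sec:compare} leaves room for this factor. \qed

\section*{Appendix}

\subsection*{Generalized Lipschitz spaces}

Let $\Delta_hf=f(\cdot+h)-f$ and $k=\lfloor s\rfloor+1$. The ball $\Lip^s(\R^d,M)$ consists of the continuous functions $f$ on $\R^d$ such that
\[
\|f\|_\infty+\sup_{h\ne0}|h|^{-s}\|\Delta_h^kf\|_\infty\le M .
\]

\subsection*{Scaling functions and approximation}

The following properties of $\varphi$ can be found in \cite[Chapters~5--7]{D}. For $r=1$, $\varphi$ is the indicator of $[0,1]$. For $r\ge2$, it is continuous with support $[0,R]$. Its integer translates are orthonormal and sum to $1$ almost everywhere. It satisfies the refinement equation
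\[
\varphi(x)=\sum_{k=0}^Rc_k\varphi(2x-k)\quad\text{a.e.},\qquad c_0c_R\ne0 .
\]
Orthonormality implies that the mask $C(z)=\sum_kc_kz^k$ obeys $C(z)C(1/z)+C(-z)C(-1/z)=4$. In particular, $C(z)$ and $C(-z)$ are coprime.

The Jackson estimate \cite[Section~3.3]{C} reads as follows. For $0<s<r$, there is $A=A(r,d,s)\ge1$ such that, for all $f\in\Lip^s(\R^d,M)$ and $j\ge0$, the projection of $f$ on the tensor-product scaling functions of level $j$ is within $AM2^{-js}$ of $f$ in $L^\infty(\R^d)$. Applying it to $\eta(\cdot+z)$ gives \eqref{eq:approx} almost everywhere on $\Hs$, and then everywhere on $\Hs$ by continuity.

\begin{thebibliography}{99}

\bibitem{AW} R.~Ahlswede and A.~Winter. Strong converse for identification via quantum channels. \emph{IEEE Trans. Inform. Theory} 48 (2002), 569--579.

\bibitem{AT} J.-Y.~Audibert and A.~B.~Tsybakov. Fast learning rates for plug-in classifiers. \emph{Ann. Statist.} 35 (2007), 608--633.

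\bibitem{BPS} J.~Bettinger, F.~Portier and A.~Saumard. Pointwise convergence of purely random partition estimators: from random trees to prototype rules. arXiv:2608.08360 (2026).

\bibitem{CC} X.~Chen and T.~Christensen. Optimal uniform convergence rates and asymptotic normality for series estimators under weak dependence and weak conditions. \emph{J. Econometrics} 188 (2015), 447--465.

\bibitem{C} A.~Cohen. \emph{Numerical Analysis of Wavelet Methods}. North-Holland, 2003.

\bibitem{CDL} A.~Cohen, M.~A.~Davenport and D.~Leviatan. On the stability and accuracy of least squares approximations. \emph{Found. Comput. Math.} 13 (2013), 819--834.

\bibitem{D} I.~Daubechies. \emph{Ten Lectures on Wavelets}. SIAM, 1992.

\bibitem{G} S.~Ga\"iffas. Convergence rates for pointwise curve estimation with a degenerate design. \emph{Math. Methods Statist.} 14 (2005), 1--27.

\bibitem{Ho} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

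\bibitem{LM} P.~G.~Lemari\'e and G.~Malgouyres. Support des fonctions de base dans une analyse multi-r\'esolution. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 313 (1991), 377--380.

\bibitem{Me} Y.~Meyer. Ondelettes sur l'intervalle. \emph{Rev. Mat. Iberoamericana} 7 (1991), 115--133.

\bibitem{M} J.-B.~Monnier. Classification via local multi-resolution projections. \emph{Electron. J. Stat.} 6 (2012), 382--420. Statement numbers refer to arXiv:1110.6427.

\bibitem{St} C.~J.~Stone. Optimal rates of convergence for nonparametric estimators. \emph{Ann. Statist.} 8 (1980), 1348--1360.

\bibitem{T} J.~A.~Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12 (2012), 389--434.

\end{thebibliography}

\end{document}
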